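\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reformulation}[theorem]{Reformulation}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\title{Zeros of even and odd period polynomials in every weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11 and 11F67}
\keywords{Even period polynomial; odd period polynomial; Eichler integral; zeros of polynomials}

\begin{document}

\begin{abstract}
We prove, with no condition relating the weight $k$ to the level $N$, that the non-zero zeros of the odd period polynomial of a newform lie on the circle $|X|=1/\sqrt N$ when $N\ge4$, and that the zeros of the even period polynomial do so when $N\ge24$. Both bounds are optimal. For $16\le N\le23$, the even statement fails for exactly six pairs $(k,N)$. In every weight and level, all zeros off the circle are real.
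\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f=\sum_{n\ge1}a_nq^n\in S_k(\Gamma_0(N))$ is a normalized newform of even weight $k\ge4$, and $\epsilon(f)=\pm1$ is its eigenvalue under the Fricke involution. Its period polynomial is
\[
r_f(X):=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}\,d\tau
=-\frac{(k-2)!}{(2\pi i)^{k-1}}\sum_{n=0}^{k-2}\frac{(2\pi iX)^n}{n!}L(f,k-1-n).
\]
Up to constant factors, the even and odd period polynomials $r_f^+$ and $r_f^-$ are the even and odd parts of $r_f$.

The zeros of $r_f$ lie on the circle $|X|=1/\sqrt N$, by El-Guindy--Raji \cite{ER} for $N=1$ and Jin--Ma--Ono--Soundararajan \cite{JMOS} in general. The same is not always true of $r_f^\pm$. Call a zero of $r_f^\pm$ \emph{exceptional} if it is non-zero and off this circle; zeros are counted with multiplicity. We find the optimal bounds for the number of exceptional zeros, and the exact range in which they hold.

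\begin{theorem}\label{thm:even}
Put $\beta_1^+:=2$, $\beta_N^+:=1$ for $2\le N\le15$, and $\beta_N^+:=0$ for $N\ge16$. Let
\[
\mathcal E:=\{(6,17),\ (6,19),\ (6,21),\ (6,23),\ (8,17),\ (10,17)\}.
\]
For every newform $f$ of weight $k\ge4$ and level $N$, the exceptional zeros of $r_f^+$ are real and simple.
\begin{enumerate}
\item If $(k,N)\notin\mathcal E$, there are at most $4\beta_N^+$ of them.
\item If $(k,N)\in\mathcal E$, there are at most four, and some newform of this weight and level has four.
\end{enumerate}
\end{theorem}

In weight $4$, the polynomial $r_f^-$ is a multiple of $X$, so there is nothing to study.

\begin{theorem}\label{thm:odd}
Let $f$ be a newform of weight $k\ge6$ and level $N$.
\begin{enumerate}
\item If $N\ge4$, then $r_f^-$ has no exceptional zeros.
\item If $N=3$, then $r_f^-$ has four exceptional zeros, all real and simple, when $k\ge16$, and also when $k\ge8$ and $\epsilon(f)=+1$. Otherwise it has none.
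\item If $N\le2$, the exceptional zeros of $r_f^-$ are the simple zeros $\pm\frac12,\pm\frac2N$.
\end{enumerate}
\end{theorem}

In the small levels we can also count the exceptional zeros of $r_f^+$ and locate those of $r_f^\pm$.

\begin{theorem}\label{thm:small}
Let $f$ be a newform of weight $k\ge12$ and level $N\le15$.
\begin{enumerate}
\item If $\epsilon(f)=-1$ or $k\ge\kappa_N$, then $r_f^+$ has exactly $4\beta_N^+$ exceptional zeros, where
\[
\begin{array}{c|cccccc}
N&1\text{--}10&11&12&13&14&15\\\hline
\kappa_N&12&16&18&24&34&66
\end{array}
\]
Otherwise it has none, except possibly when $(k,N)$ is $(12,11)$, $(14,11)$ or $(22,13)$.
\item Take $\xi=\frac14$ for $r_f^+$, or $\xi=\frac34$ for $r_f^+$ and $N=1$, or $\xi=\frac12$ for $r_f^-$ and $N=3$. For all large $k$, the polynomial has exceptional zeros $\pm X_0,\pm\frac1{NX_0}$ with
\[
X_0=\xi+O\big(2^{-k/2}+(\xi\sqrt N)^k\big).
\]
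The implied constant is absolute.
\end{enumerate}
\end{theorem}

Three remarks put these theorems in context.

\begin{remark}
The subject begins with Conrey--Farmer--Imamo\u{g}lu \cite{CFI}, who treated $r_f^-$ in level one. In large weight, Choi treated $r_f^-$ in level two \cite{ChoiOdd} and $r_f^+$ in any fixed level \cite{ChoiEven}, and Oh treated $r_f^-$ in any fixed level (see \cite[Remark 1.4]{KMRX}). The strongest earlier results that we know of are those of Ko--Mackenzie--Ross--Xue.

\begin{theoremA}[{\cite[Theorems 1.1, 1.2 and Remark 1.5(1)]{KMRX}}]\leavevmode
\begin{enumerate}
\item[(a)] For $k\ge12$, $r_f^+$ has at most eight exceptional zeros if $N=1$, at most four if $2\le N\le16$, and none if $N\ge17$.
\item[(b)] For $k\ge2\log_2N$, $r_f^-$ has at most four exceptional zeros if $N\le3$, and none if $N\ge4$.
\item[(c)] For each $k\in\{6,8,10\}$, there is a newform of weight $k$ and level $17$ for which $r_f^+$ has an exceptional zero.
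\end{enumerate}
\end{theoremA}

Our results go beyond Theorem A as follows.
\begin{enumerate}
\item The hypothesis $k\ge2\log_2N$ is removed. It was suggested in \cite[Remark 1.5(4)]{KMRX} that the right hypothesis is $k\ge12$, but none is needed.
\item The bound in level $16$ drops from four to zero. Corollary \ref{cor:16} proves \cite[Conjecture 2.2]{KMRX}.
\item The hypothesis $k\ge12$, which excludes infinitely many pairs $(k,N)$, is replaced by the exact list $\mathcal E$.
\item The exceptional zeros are shown to be real, and to approach the points observed numerically in \cite[Remark 1.6]{KMRX}.
\end{enumerate}
Theorem \ref{thm:odd}(3) already follows from \cite{CFI,ChoiOdd,KMRX} and is included for completeness.
\end{remark}

\begin{remark}
None of the bounds can be improved. Every newform of weight $k\ge66$ attains the value $4\beta_N^+$. The pair $(6,23)$ shows that $24$ is the least level from which on $r_f^+$ never has exceptional zeros. Theorem \ref{thm:odd}(2) shows the same for the level $4$ and $r_f^-$.
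\end{remark}

\begin{remark}
The earlier papers approximate $r_f^\pm$ on the circle. We instead evaluate it exactly on the real axis, and reduce the problem to the sign of one number. Parts (a) and (b) of Theorem A, whose proofs include a finite computer check, serve as an a priori bound for $k\ge12$. Part (c), and a few Hecke eigenvalues in weight $6$, are used only to produce the examples in Theorem \ref{thm:even}(2). All other numerical work consists of evaluating elementary functions and the Riemann zeta function.
\end{remark}

The paper is organized as follows. Section \ref{sec:end} computes the period polynomials at the endpoints $\pm1/\sqrt N$. Section \ref{sec:ref} reduces the theorems to a question about signs, and Section \ref{sec:err} collects the estimates that decide these signs. The three theorems are proved in Sections \ref{sec:even}, \ref{sec:odd} and \ref{sec:small}.

\section{Endpoint values}\label{sec:end}

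Put
\[
m:=\frac{k-2}2,\qquad t:=\frac{2\pi}{\sqrt N},\qquad b_n:=\frac{a_n}{n^{k-1}},\qquad Y:=\sqrt N X.
\]
Then $r_f^\pm(X)$ is a non-zero constant times the real polynomial $P^\pm(Y)$, where
\[
P^+(Y):=\sum_{j=0}^m\frac{(-1)^j(tY)^{2j}}{(2j)!}L(f,k-1-2j),\qquad
P^-(Y):=\sum_{j=0}^{m-1}\frac{(-1)^j(tY)^{2j+1}}{(2j+1)!}L(f,k-2-2j).
\]
Deligne's bound reads $|b_n|\le w_n:=d(n)n^{-m-1/2}$. With $\eta_j:=\zeta(j+\frac12)^2-1$, it gives
\[
\sum_{n\ge2}n^i|b_n|\le\eta_{m-i}\qquad(0\le i<m).
\]
We have $\eta_{j+1}\le\eta_j/2$ and
\[
\eta_1<5.83,\quad \eta_2<0.7996,\quad \eta_3<0.26953,\quad \eta_4<0.1125,\quad \eta_5<0.0511,\quad \eta_6<0.0242.
\]
In particular, the series
\[
F^+(x):=\sum_{n\ge1}b_n\cos nx,\qquad F^-(x):=\sum_{n\ge1}b_n\sin nx
\]
converge absolutely for real $x$, and are continuously differentiable if $k\ge6$.

When working with $P^\pm$ we set $\sigma:=\mp\epsilon(f)$. We drop the superscript in statements that apply to both parities. The next lemma is the classical transformation law of the Eichler integral, restricted to the real line. For its use in level one, see for example \cite{Ben}.

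\begin{lemma}\label{lem:real}
For $Y>0$, we have $P(Y)=F(tY)+\sigma Y^{2m}F(t/Y)$.
\end{lemma}

\begin{proof}
Let $c=i^{2m+1}(2m)!\,(2\pi)^{-2m-1}$, so that $r_f(X)=c\,(P^+(Y)+iP^-(Y))$. For real $X$, termwise integration gives
\[
I(X):=\int_X^{i\infty}f(\tau)(\tau-X)^{2m}\,d\tau=c\sum_{n\ge1}b_ne^{2\pi inX}.
\]
The substitution $\tau=-1/(Nz)$ turns the integral from $0$ to $X$ into $-\epsilon(f)Y^{2m}I(-1/(NX))$. Hence
\[
P^+(Y)+iP^-(Y)=\sum_{n\ge1}b_ne^{intY}-\epsilon(f)Y^{2m}\sum_{n\ge1}b_ne^{-int/Y}.
\]
The $b_n$ are real, so the lemma follows by taking real and imaginary parts.
\end{proof}

We recall from \cite[Theorem 3]{AL} that $a_{pn}=a_pa_n$ for primes $p\mid N$, where $a_p=\pm p^{k/2-1}$ if $p\parallel N$ and $a_p=0$ if $p^2\mid N$.

\begin{corollary}\label{cor:16}
If $N=16$, then $r_f^+(\pm\frac14)=0$.
\end{corollary}

\begin{proof}
Here $t=\pi/2$ and $b_n=0$ for even $n$. Thus $F^+(t)=0$, and so $P^+(1)=0$.
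\end{proof}

For $k\ge6$, define the \emph{endpoint value} $D=D^\pm$ by
\[
D:=\begin{cases}F(t)&\text{if }\sigma=+1,\\ mF(t)-tF'(t)&\text{if }\sigma=-1.\end{cases}
\]
By Lemma \ref{lem:real},
\begin{equation}\label{eq:end}
P(1)=2D\quad\text{if }\sigma=+1,\qquad\qquad P(1)=0,\ \ P'(1)=-2D\quad\text{if }\sigma=-1.
\end{equation}

\section{A reformulation}\label{sec:ref}

Write $P^+(Y)=Q(Y^2)$ with $d=m$, or, for $k\ge6$, $P^-(Y)=YQ(Y^2)$ with $d=m-1$. Then
\[
Q(u)=\sum_{j=0}^d(-1)^jc_ju^j=\sigma u^dQ(1/u).
\]
Each zero of $Q$ in the disc $|u|<1$ accounts for four exceptional zeros, and all exceptional zeros arise in this way. The symmetry of $Q$ shows that
\begin{equation}\label{eq:low}
\text{there are no exceptional zeros if $d=1$, or if $d=2$ and $\sigma=-1$.}
\end{equation}

Let $\Lambda(s):=t^{-s}\Gamma(s)L(f,s)$. By \cite[Lemma 2.1]{JMOS},
\begin{equation}\label{eq:mono}
0\le\Lambda(k/2)\le\Lambda(k/2+1).
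\end{equation}
Also $L(f,s)>0$ for $s\ge k/2+1$, by the Euler product. Hence $c_0>0$, and $c_j\ge0$ for $j\le d/2$.

\begin{proposition}\label{prop:one}
Unless $P=P^+$ and $N=1$, the polynomial $Q$ has at most one zero in $|u|<1$.
\end{proposition}

\begin{proof}
There are as many zeros outside the unit circle as inside. This settles $d\le3$. It also settles $d=4$ with $\sigma=-1$, since then $Q(1)=0$. For $k\ge12$, Theorem A covers $P^+$, and covers $P^-$ when $N\le64$. Two cases remain.

\case{Case 1: $P=P^+$, $k=10$, $\sigma=+1$.}
We have $Q(u)=u^2p(u+1/u)$ with $p(v)=c_0(v^2-2)-c_1v+c_2$. Since $p(-2)>0$, it suffices to show that $p(2)<0$ or $p(1)<0$, for then two of the four zeros of $Q$ lie on the unit circle.

If $2\le N\le13$, then $\cos t<-0.17$, so $p(2)=2D\le2(\cos t+\eta_4)<0$.

If $N\ge14$, then $t^2<2.82$. Using $c_0=\sum b_n$ and $c_1=\frac12t^2\sum n^2b_n$, we get
\[
p(1)=2D-3c_0+c_1=-c_0+\sum_{n\ge1}b_n\Big(2\cos nt-2+\frac{n^2t^2}2\Big).
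\]
The bracket has absolute value at most $n^2t^2/2$, and for $n=1$ it is at most $t^4/12-t^2/2$. Therefore
\[
p(1)\le-(1-\eta_4)+\frac{t^4}{12}-(1-\eta_2)\frac{t^2}2<0.
\]

\case{Case 2: $P=P^-$, $k\ge12$, $N\ge65$.}
As in \cite{ER,JMOS}, we pass to half of the polynomial. Write $Q(u)=q(u)+\sigma u^dq(1/u)$, where $q(u)=\sum_{j\le d/2}(-1)^jc_ju^j$ and a term with $j=d/2$ is halved.

We have $t<\pi/4$. For $s\ge k/2+1$, we have $L(f,s)/L(f,k-2)\le(1+\eta_1)/(1-\eta_4)<7.71$. Hence
\[
\sum_{1\le j<d/2}\frac{c_j}{c_0}\le7.71\Big(\frac{\sinh t}t-1\Big)<0.82.
\]
If $d$ is even, then \eqref{eq:mono} gives $L(f,k/2)\le\frac{m+1}tL(f,k/2+1)$. Since $m\ge5$, it follows that
\[
\frac{c_{d/2}}{2c_0}\le7.71\,\frac{(m+1)t^{m-2}}{2\cdot m!}<0.1.
\]
So $q$ has no zero in $|u|\le1$. The function $u^dq(1/u)/q(u)$ is then holomorphic there, has modulus $1$ on the boundary, and vanishes at $0$. Its modulus is less than $1$ in $|u|<1$, so $Q$ has no zero in $|u|<1$.
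\end{proof}

\begin{reformulation}\label{ref}
Let $k\ge6$, and let $N\ge2$ if $P=P^+$. If $P$ vanishes somewhere in $(0,1)$, then there are exactly four exceptional zeros, all real and simple. Otherwise there are none. The first alternative holds if $D<0$, and the second holds if $D>0$.
\end{reformulation}

\begin{proof}
The polynomial $Q(-u)$ is the sum of the terms $c_j(u^j\pm u^{d-j})$ with $j<d/2$, together with $c_{d/2}u^{d/2}$ if $d$ is even. So it is positive for $0\le u<1$. By Proposition \ref{prop:one}, a zero of the real polynomial $Q$ in $|u|<1$ is unique, simple and real. It must therefore lie in $(0,1)$. This proves the dichotomy.

Since $c_0>0$, we have $P(Y)>0$ for small $Y>0$. If $D\ne0$, then \eqref{eq:end} shows that $P(Y)$ has the sign of $D$ just to the left of $1$. The number of zeros in $(0,1)$, which is at most one, is thus odd if $D<0$ and even if $D>0$.
\end{proof}

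\section{Bounds on error terms}\label{sec:err}

\subsection{General weight}

Let $B_n$ be the multiplicative function with $B_{p^j}=w_{p^j}$ if $p\nmid N$, with $B_{p^j}=p^{-jk/2}$ if $p\parallel N$, and with $B_{p^j}=0$ if $p^2\mid N$ (for $j\ge1$). Then $|b_n|\le B_n\le w_n$, and
\[
T:=\sum_{n\ge2}B_n=(1+\eta_m)\prod_{p\mid N}(1-p^{-m-1/2})^2\prod_{p\parallel N}(1-p^{-m-1})^{-1}-1.
\]
For any finite set $S$ of integers $n\ge2$, the triangle inequality gives
\begin{equation}\label{eq:crude}
F^+(t)\ge\cos t-T+\sum_{n\in S}B_n(1-|\cos nt|).
\end{equation}

When $\sigma=-1$, the contribution of $n=1$ to $D^\pm$ is
\[
A_m^+:=m\cos t+t\sin t,\qquad A_m^-:=m\sin t-t\cos t.
\]
The $n$th term has absolute value at most $B_n\sqrt{m^2+n^2t^2}$. Hence
\begin{equation}\label{eq:rho}
|D-A_m|\le\rho_m:=\sqrt{m^2/4+t^2}\,\sum_{n\ge2}nB_n\le\sqrt{m^2/4+t^2}\;\eta_{m-1}.
\end{equation}
For fixed $N$ and $m\ge5$, we have $\rho_{m+1}\le0.6\rho_m$.

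\subsection{Weight six}

In this subsection $k=6$, $\epsilon(f)=-1$, and $D=D^+=\sum b_n\cos nt$. This series converges slowly, so we derive a family of faster ones. Put
\[
\varphi(x):=\Big(1+x-\frac{x^3}3-\frac{x^4}6\Big)e^{-x},\qquad \psi(x):=x^5(x-3)e^{-x}.
\]

\begin{lemma}\label{lem:fast}
For every real $\gamma$, we have $D=\sum_{n\ge1}b_nK_n$ with $K_n=\varphi(nt)+\gamma\psi(nt)$.
\end{lemma}

\begin{proof}
The function $g(y)=f(iy/\sqrt N)=\sum a_ne^{-nty}$ satisfies $g(1/y)=y^6g(y)$. Thus $\Lambda(s)=\int_1^\infty g(y)(y^{s-1}+y^{5-s})\,dy$, and
\[
D=\tfrac12P^+(1)=L(f,5)-\frac{t^2}4L(f,3)=\frac{t^5}{24}\int_1^\infty g(y)(y^4-6y^2+1)\,dy=\sum_{n\ge1}b_n\varphi(nt).
\]
Differentiating $g(1/y)=y^6g(y)$ at $y=1$ gives $g'(1)+3g(1)=0$. This says that $\sum b_n\psi(nt)=0$.
\end{proof}

Table \ref{tab} lists the values that we need. For $x\ge12$, the functions $-\varphi$ and $\psi$ are positive and decreasing. So in each column, $|K_n|\le\max\{-\varphi(11t),\gamma\psi(11t)\}\le M$ for all $n\ge11$. Since $\sum_{n\ge11}w_n<0.0804$, we obtain
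\begin{equation}\label{eq:tail}
\sum_{n\ge11}B_n|K_n|\le0.0804\,M.
\end{equation}

\begin{table}[ht]
\centering\small
$\begin{array}{c|rrrrrrrr}
N&19&21&22&23&25&27&29&31\\
\gamma&0.02&0&0.01&0&0.032&0.032&0.032&0.032\\\hline
K_1&0.1253&0.2343&0.2436&0.2885&0.2860&0.3329&0.3741&0.4107\\
K_2&-0.9002&-0.8089&-0.8070&-0.7448&-0.8092&-0.7604&-0.7097&-0.6586\\
K_3&-0.5278&-1.0760&-0.8882&-1.0816&-0.6454&-0.7318&-0.7970&-0.8451\\
K_4&0.3483&-0.8273&-0.3680&-0.8870&0.4290&0.2578&0.1018&-0.0388\\
K_5&0.7931&-0.4928&0.0871&-0.5617&1.2954&1.1792&1.0547&0.9266\\
K_6&0.7590&-0.2513&0.2682&-0.3044&1.5238&1.5235&1.4999&1.4577\\
K_7&0.5299&-0.1153&0.2599&-0.1483&1.2940&1.3809&1.4459&1.4905\\
K_8&0.3077&-0.0489&0.1843&-0.0669&0.9104&1.0282&1.1341&1.2272\\
K_9&0.1576&-0.0196&0.1102&-0.0284&0.5637&0.6713&0.7771&0.8789\\
K_{10}&0.0735&-0.0075&0.0589&-0.0115&0.3178&0.3983&0.4829&0.5697\\\hline
M&0.034&0.003&0.033&0.005&0.174&0.230&0.293&0.361
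\end{array}$
\medskip
\caption{The numbers $K_n$ of Lemma \ref{lem:fast}, to within $10^{-4}$.}\label{tab}
\end{table}

For odd $N$ we also use the Hecke relations
\begin{equation}\label{eq:hecke}
b_4=b_2^2-\tfrac1{32},\qquad b_6=b_2b_3,\qquad b_8=b_2^3-\tfrac1{16}b_2.
\end{equation}
Let $\mathcal A:=\{1,2,3,4,6,8\}$.

\begin{lemma}\label{lem:corner}
Let $N$ be odd, and let $(K_n)$ be any bounded real sequence with $D=\sum b_nK_n$. Suppose that
\[
K_6\ge0,\qquad K_3+w_2K_6\le0,\qquad K_2+w_3K_6+0.71\max(K_4,0)+\tfrac5{16}\max(K_8,0)\le0.
\]
Then
\[
D\ge\sum_{n\in\mathcal A}B_nK_n-\sum_{n\notin\mathcal A}B_n|K_n|.
\]
The same inequality holds with $w_n$ in place of $B_n$.
\end{lemma}

\begin{proof}
Write $b=b_2$ and $w=w_2=B_2=2^{-3/2}$, so that $|b|\le w$. Since $K_3+bK_6\le0$, the terms with $n\in\mathcal A$ add up to at least
\[
H(b):=K_1+bK_2+B_3(K_3+bK_6)+(b^2-\tfrac1{32})K_4+(b^3-\tfrac b{16})K_8.
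\]
We have $H(w)=\sum_{n\in\mathcal A}B_nK_n$ and
\[
H(b)-H(w)=(b-w)\big[K_2+B_3K_6+(b+w)K_4+(b^2+bw+\tfrac1{16})K_8\big].
\]
Here $0\le b+w\le0.71$ and $0\le b^2+bw+\frac1{16}\le\frac5{16}$. So the bracket is at most $0$, and $H(b)\ge H(w)$. The other terms are bounded trivially. The proof for $w_n$ is identical.
\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

In this section $P=P^+$ and $\sigma=-\epsilon(f)$.

\begin{proof}
By \eqref{eq:low} we may assume that $k\ge6$. For $N\ge2$, Reformulation \ref{ref} shows that there are at most four exceptional zeros, all real and simple. This proves the theorem for $2\le N\le15$. Theorem A(a) proves it when $N\ge17$ and $k\ge12$. The following cases cover the rest.

\case{Case 1: $N=1$.}
Here $k\ge12$, $\sigma=-1$ and $t=2\pi$. We have $P(0)>0$ and $D=mL(f,k-1)>0$, while
\[
P(\tfrac12)=F(\pi)-4^{-m}L(f,k-1)<-1+\eta_5<0.
\]
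So $P$ has two distinct zeros in $(0,1)$. They give eight distinct real exceptional zeros, and by Theorem A(a) there are no more.

\case{Case 2: $N\ge16$, $\epsilon(f)=+1$.}
Weight $6$ is covered by \eqref{eq:low}, so let $m\ge3$. Then $D/m=\sum b_nh(nt)$ with $h(x)=\cos x+\frac xm\sin x$. On $[0,\pi]$ we have $x\cos x\le\sin x$, so $h$ decreases from $1$ to $-1$. As $t\le\pi/2$, this gives $h(t)\ge\frac\pi{2m}$ and $|h(2t)|\le1$. For $n\ge3$, we have $|h(nt)|\le\frac n3\sqrt{1+t^2}<0.621n$. Therefore
\[
\frac Dm\ge\frac\pi{2m}-2^{3-m}\Big(2^{-5/2}+0.621\,(\eta_2-2^{-3/2})\Big)>\frac\pi{2m}-0.46\cdot2^{3-m}>0.
\]

\case{Case 3: $N=16$, $\epsilon(f)=-1$.}
Now $D=0$, by Corollary \ref{cor:16}. In weight $6$ with $\sigma=+1$, and in any level, we have
\begin{equation}\label{eq:six}
Q(u)=c_0(1-u)^2+2Du.
\end{equation}
This settles $k=6$. For $m\ge3$ we show directly that $P>0$ on $(0,1)$.

Since $b_n=0$ for even $n$, the function $G(x):=F(\frac\pi2-x)=\sum b_n\sin(\frac{n\pi}2)\sin nx$ is odd, and
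\[
\sum_{n\ge2}n|b_n|\le(1+\eta_2)(1-2^{-5/2})^2-1<0.22.
\]
Thus $|G'|\le1.22$. Using $|\sin nx|\le n|\sin x|$, we also get $G(x)\ge0.78\sin x\ge0.49x$ on $[0,\frac\pi2]$.

Let $0<Y<1$ and $x=\frac\pi2(1-Y)$. By Lemma \ref{lem:real} and the inequality $1-Y^{2m}\ge2mY^{2m-1}(1-Y)$,
\begin{align*}
P(Y)&=(1-Y^{2m})G(x)-Y^{2m}\big(G(x/Y)-G(x)\big)\\
&\ge xY^{2m-1}(1-Y)(0.98m-1.22)>0.
\end{align*}

\case{Case 4: $N\ge18$, $k\in\{8,10\}$, $\epsilon(f)=-1$.}
We show that $D=F(t)>0$. The bound $D\ge\cos t-T$ suffices in the following ranges.
\[
\begin{array}{c|c|c|c}
k&N&\cos t>&T<\\\hline
8,\,10&18&0.089&0.078\\
10&\ge19&0.128&0.113\\
8&20,\,22&0.165&0.126\\
8&\ge24&0.284&0.270
\end{array}
\]
This leaves $k=8$ and $N\in\{19,21,23\}$. In these cases $b_4=b_2^2-\frac1{128}$.

For $N=21,23$ we have $\cos2t<-0.86$. So $b_2\cos2t+b_4\cos4t$ is a decreasing function of $b_2\in[-w_2,w_2]$. Since $T<0.229$ and $T<0.270$, respectively, we find in both levels that
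\[
D\ge\cos t+w_2\cos2t+w_4\cos4t-(T-w_2-w_4)>0.02.
\]

Let $N=19$. As $k=8$ and $\epsilon(f)=-1$, the form $f$ vanishes at $i/\sqrt N$. That is, $\sum b_nn^7e^{-nt}=0$. Hence $D=\sum b_nJ_n$ with $J_n:=\cos nt+0.03\,n^7e^{-nt}$. The values $J_1,\dots,J_7$ are, to five decimals,
\[
0.13607,\quad-0.75180,\quad0.49045,\quad2.40894,\quad2.33961,\quad0.75883,\quad0.23825,
\]
and $|J_n|<1.252$ for $n\ge8$. Completing the square in $b_2$ gives
\[
J_1+b_2J_2+b_4J_4\ge J_1-\frac{J_4}{128}-\frac{J_2^2}{4J_4}>0.058.
\]
Since $\sum_{n\ge8}w_n<0.0097$, the other terms satisfy $\sum_{n\ne1,2,4}w_n|J_n|<0.057$. So $D>0$.

\case{Case 5: $N\in\{18,20,22\}$ or $N\ge24$, with $k=6$, $\epsilon(f)=-1$.}
By Reformulation \ref{ref} and \eqref{eq:six}, it suffices to show that $D\ge0$.

\smallskip
(i) \emph{$N=18$.} Here $b_n=0$ for $3\mid n$, and $b_{2n}=b_2b_n$ with $b_2=\pm\frac18$. Hence $F(2\pi/3)=-\frac12c_0$ and $F(\pi/3)=(\frac12-b_2)c_0$. Comparing \eqref{eq:six} with Lemma \ref{lem:real} at $Y=\sqrt2$ gives
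\[
c_0+4D=F(2\pi/3)+4F(\pi/3).
\]
Thus $D=(\frac18-b_2)c_0\ge0$.

\smallskip
(ii) \emph{$N\ge43$.} We have $D\ge\cos t-0.3536|\cos2t|-0.4461$. For $t\le\pi/4$ this is at least $0.6464\cos t-0.4461>0$. For $\pi/4\le t\le2\pi/\sqrt{43}$ it decreases in $t$, and at the right endpoint it exceeds $0.009$.

\smallskip
(iii) \emph{Even $N\ge24$ other than $26$.} If $4\mid N$, then $T<0.2196$ and $\cos t>0.28$. If $2\parallel N$, then $T<0.3939$, and $\cos t>0.41$ because $N\ge30$.

\smallskip
(iv) \emph{$N=20,26,33$.} Here $T$ is less than $0.2196$, $0.3939$, $0.6368$, respectively. With $S=\{2,3,4,6\}$, the bound \eqref{eq:crude} shows that $D$ exceeds $0.01$, $0.006$, $0.03$, respectively.

\smallskip
(v) \emph{$N=35,37,39,41$.} Here $0.98<t\le2\pi/\sqrt{35}$. The sequence $K_n=\cos nt$ has $K_2<-0.37$, $K_3<-0.97$, $K_4<0$, $K_6>0$ and $K_8<0.02$. So Lemma \ref{lem:corner} applies, and gives
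\[
D\ge\sum_{n\in\mathcal A}w_n\cos nt-0.157.
\]
The sum decreases in $t$ on this range, because
\[
\sin t+2w_2\sin2t>1.4>3w_3+4w_4+6w_6+8w_8.
\]
At $t=2\pi/\sqrt{35}$ it exceeds $0.163$. So $D>0$.

\smallskip
(vi) \emph{$N=22$.} Table \ref{tab} and \eqref{eq:tail} give $D\ge K_1-\sum_{n\ge2}B_n|K_n|>0.243-0.237>0$.

\smallskip
(vii) \emph{$N=25,27,29,31$.} These columns of Table \ref{tab} satisfy the hypotheses of Lemma \ref{lem:corner}. With \eqref{eq:tail} they give the following bounds, and so $D>0$.
\[
\begin{array}{l|cccc}
N&25&27&29&31\\\hline
\sum_{n\in\mathcal A}B_nK_n>&0.046&0.110&0.123&0.158\\
\sum_{n\notin\mathcal A}B_n|K_n|<&0.042&0.088&0.100&0.104
\end{array}
\]

\case{Case 6: $(k,N)\in\mathcal E$.}
We must exhibit a newform with an exceptional zero. Theorem A(c) does this for $N=17$. For $N=19,21,23$ we give a newform of weight $6$ with $\epsilon(f)=-1$ and $D<0$. These newforms are tabulated in \cite{LMFDB}. Each time, we estimate $D=\sum b_nK_n$ using Table \ref{tab}, \eqref{eq:tail} and \eqref{eq:hecke}.

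\smallskip
(i) \emph{$N=19$.} On the subspace of Fricke sign $-1$, the Hecke operator $T_2$ has characteristic polynomial
\[
(x+6)(x^4-9x^3-72x^2+774x-1140).
\]
So some newform in this subspace has $9<a_2<9.1$. For this form, the terms $n=1,2,4,8$ add up to less than $-0.108$. The terms $n=3,6$ contribute at most $w_3|K_3+b_2K_6|<0.041$, and all others at most $0.043$. Hence $D<0$.

\smallskip
(ii) \emph{$N=21$.} The newform $q+10q^2+9q^3+68q^4-106q^5+90q^6-49q^7+\cdots$ has Fricke sign $-1$. The terms with $n\in\mathcal A$ add up to less than $-0.11$, and all others contribute at most $0.03$. Hence $D<0$.

\smallskip
(iii) \emph{$N=23$.} The margin is small here, so we give the data exactly. The subspace of Fricke sign $-1$ has dimension $6$. It has the basis $\vartheta_1^j\vartheta_2^{6-j}$, $1\le j\le6$, where
\[
\vartheta_1=q\prod_{n\ge1}(1-q^n)(1-q^{23n}),\qquad\vartheta_2=\sum_{x,y\in\mathbb Z}q^{2x^2+xy+3y^2}.
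\]
Expanding this basis shows that each form in the subspace with $a_1=1$ satisfies
\begin{align*}
a_7&=1814+162a_2-84a_3-60a_4-23a_5-6a_6,\\
a_8&=-3430-360a_2+168a_3+129a_4+47a_5+9a_6,\\
a_{10}&=10176+1018a_2-492a_3-362a_4-136a_5-30a_6,\\
a_{12}&=-3622-319a_2+170a_3+119a_4+48a_5+11a_6.
\end{align*}
It follows that $T_2$ has characteristic polynomial
\[
x^6-4x^5-144x^4+381x^3+5928x^2-7784x-77528.
\]
Take the newform belonging to the root $a_2=10.336455\ldots$. The relations above and the Hecke relations give
\[
a_3\approx-2.038,\qquad a_5\approx-32.53,\qquad a_7\approx43.6,
\]
each rounded to the last digit shown. The terms with $n\le10$ then add up to less than $-0.002$, and the rest contribute at most $0.0005$. Hence $D<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

In this section $P=P^-$ and $\sigma=\epsilon(f)$. We apply Reformulation \ref{ref} in each case.

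\begin{proof}
If $N\le2$, then Lemma \ref{lem:real} gives $P(\sqrt N/2)=F(\pi)+\sigma(N/4)^mF(4\pi/N)=0$. This proves (3).

Now let $N\ge3$. By \eqref{eq:low}, there are no exceptional zeros if $k=6$, or if $k=8$ and $\epsilon(f)=-1$. So we assume that $m\ge3$ when $\epsilon(f)=+1$, and that $m\ge4$ when $\epsilon(f)=-1$.

\case{Case 1: $N\ge3$, $\epsilon(f)=+1$.}
Since $|\sin nt|\le n|\sin t|$, we have $|D-\sin t|\le\eta_2|\sin t|$, and $\eta_2<1$. Thus $D<0$ for $N=3$, and $D>0$ for $N\ge5$.

It is well known that level $4$ does not occur in this case. Indeed, for $N=4$ we have $f(z+\frac12)=-f(z)$. So the map $z\mapsto-1/(4z+2)$, which has order three, acts on $f$ by $-\epsilon(f)$. This forces $\epsilon(f)=-1$.

\case{Case 2: $N\ge4$, $\epsilon(f)=-1$.}
Here $D=\sum b_n(m\sin nt-nt\cos nt)$ and $0<t\le\pi$. Hence
\[
D\ge m(1-\eta_3)\sin t-t(\cos t+\eta_3).
\]
Now $m(1-\eta_3)>2$, and $2\sin t\ge t(1+\cos t)$ because $\tan x\ge x$ on $[0,\frac\pi2)$. Therefore $D\ge t(1-\eta_3)>0$.

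\case{Case 3: $N=3$, $\epsilon(f)=-1$.}
We use \eqref{eq:rho}, with $A_m^-\approx3.2075-0.4671m$. For $m=4,5,6$, the number $A_m^-$ exceeds $1.33$, $0.87$, $0.40$, while $\rho_m$ is less than $1.12$, $0.50$, $0.25$. So $D>0$ for $10\le k\le14$.

For $m\ge8$ we have $A_m^-<-0.52$ and $\rho_m<0.25$, so $D<0$.

For $m=7$ we have $A_7^-<-0.06$. The term $n=2$ contributes at most $w_2|7\sin2t-2t\cos2t|<0.019$. The terms $n\ge3$ contribute at most $\sqrt{49/4+t^2}\,(\eta_6-2^{-11/2})<0.011$. So again $D<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

\begin{proof}
We begin with (1). Level one was treated in Case 1 of Section \ref{sec:even}. For $2\le N\le15$, it suffices by Reformulation \ref{ref} to find the sign of $D=D^+$.

\case{Case 1: $\epsilon(f)=-1$.}
We have $\cos t<-0.0514$, so $D\le\cos t+\eta_5<0$.

\case{Case 2: $\epsilon(f)=+1$.}
We use \eqref{eq:rho}. The number $A_m^+$ decreases linearly in $m$, and $\rho_m\le0.6^{m-5}\rho_5$. Direct evaluation gives the following bounds.
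\[
\begin{array}{c|c|l|l}
N&\rho_5<&\text{positive values}&\text{negative value}\\\hline
2\text{--}9&0.58&&A_5^+<-0.68\\
10&0.16&&A_5^+<-0.20\\
11&0.36&&A_7^+<-0.42\\
12&0.06&A_7^+>0.07&A_8^+<-0.16\\
13&0.35&A_7^+>0.51,\ A_9^+>0.17&A_{11}^+<-0.16\\
14&0.15&A_{14}^+>0.15,\ A_{15}^+>0.04&A_{16}^+<-0.06\\
15&0.34&A_{24}^+>0.38,\ A_{31}^+>0.02&A_{32}^+<-0.02
\end{array}
\]
Thus $D<0$ from the index in the last column onwards, that is, for $k\ge\kappa_N$. Also $D>0$ from $m=5$ up to the largest index in the third column. The only pairs not covered are $(12,11)$, $(14,11)$ and $(22,13)$. This proves (1).

\medskip
For (2), note that $\xi\sqrt N<1$ in each case, so $\delta:=2^{-k/2}+(\xi\sqrt N)^k$ is exponentially small in $k$. Fix $C>0$ and let $X=\xi\pm C\delta$. For large $k$ we have $(X\sqrt N)^{2m}\le2(\xi\sqrt N)^{2m}$. Lemma \ref{lem:real} then gives
\[
P^+(X\sqrt N)=\cos2\pi X+O(\delta),\qquad P^-(X\sqrt N)=\sin2\pi X+O(\delta),
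\]
with absolute constants that do not depend on $C$. The relevant main term has a simple zero at $\xi$. So if $C$ is a large enough absolute constant, the polynomial changes sign between $\xi-C\delta$ and $\xi+C\delta$. This gives $X_0$, and the other three zeros follow by symmetry.
\end{proof}

\end{document}
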